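# Three-Body Motions of Constant Inclination and Valuations on Algebraic Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inclination of a three-body motion in space is the angle between the plane of the bodies and the invariable plane. Wintner asked whether it can be constant on any solution other than the planar and isosceles ones. We show that it cannot, for every choice of positive masses. The main step excludes every angle strictly between $0$ and $\pi/2$, and it applies equally to three Coulomb charges. We prove that the shape of the triangle would move along an algebraic curve, and then compare orders of vanishing at the complex points of that curve.

## 1. Introduction

Three bodies in space span a plane, and in general this plane moves. Let the bodies have masses $m_1,m_2,m_3>0$ and positions $q_1,q_2,q_3\in\mathbb R^3$, with center of mass fixed at the origin. We always write $(j,k,l)$ for a cyclic permutation of $(1,2,3)$. The equations of motion are
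$$m_j\ddot q_j=\frac{\partial U}{\partial q_j},\qquad U=\sum_j\frac{g_j}{r_j},\qquad r_j=|q_k-q_l|, \tag{1.1}$$
where $g_j=m_km_l$ in the Newtonian problem. If the angular momentum $C=\sum m_jq_j\times\dot q_j$ is non-zero, then $C^\perp$ is called the *invariable plane*. When the bodies are not collinear, their plane makes an angle $\iota\in[0,\pi/2]$ with $C^\perp$. This angle is the *inclination*.

Two classical kinds of solution have constant inclination. Planar solutions have $\iota=0$. Spatial isosceles solutions have $\iota=\pi/2$. In these, two equal masses are exchanged either by the half-turn about the line $\mathbb RC$ or by the reflection in $C^\perp$, and the same symmetry fixes the third body. Wintner [W] asked whether there are any others. The question was studied by Cabral [C], and it appears in the list of open problems of Albouy, Cabral and Santos [ACS]. To our knowledge it has remained open. We answer it as follows.

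**Theorem 1.1.** *Consider a solution of the Newtonian three-body problem with arbitrary positive masses and $C\neq0$. Suppose that on some open interval of time the bodies are not collinear and the inclination is constant. Then the solution is planar or is a spatial isosceles solution.*

No hypothesis is made on the energy, on collisions, or on the behavior of the solution outside the given interval. The substance of the theorem is that oblique angles do not occur. This part does not need the forces to be attractive.

**Theorem 1.2.** *Let the masses be positive and let $g_1,g_2,g_3$ be any non-zero real numbers. No solution of (1.1) has constant inclination $\iota\in(0,\pi/2)$ on an open interval of time.*

Theorem 1.1 can also be put in a form that refers to a single instant.

**Corollary 1.3.** *There is an integer $N$, independent of the masses, with the following property. If a Newtonian solution has $C\ne0$ and the first $N$ derivatives of $\cos^2\iota$ vanish at one non-collinear instant, then the solution is planar or spatial isosceles.*

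Theorem 1.2 depends on the force law. Under Hooke's law every angle in $(0,\pi/2)$ occurs (Example 4.2). This suggests the following.

**Question 1.4.** For which other power laws are there three-body motions of constant oblique inclination?

Constant inclination leads to three differential equations for two unknown functions. We compare the orders of vanishing of their terms, using the fact that $df/f$ has a simple pole at every zero or pole of $f$. One combination of the equations involves an exact differential and omits the force along a chosen side of the triangle. This combination controls the most delicate complex collisions.

The general strategy of complexifying an overdetermined problem and examining its ends is not new. Moeckel used it to prove Saari's conjecture for three bodies [M1, M2], and Zhou [Z] has used complex distances in the restricted version of that conjecture. It also underlies the finiteness theorems of Hampton–Moeckel [HM], Albouy–Kaloshin [AK], Liu–Liu [LL] and Enciso–Peralta-Salas [EP]. We borrow the strategy from these works, but our proof uses none of their results and needs no machine computation.

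Section 2 recalls the principal frame of a triangle, and section 3 expresses constant inclination in that frame. Section 4 recovers the isosceles solutions and treats Hooke's law. Section 5 shows that an oblique solution would define an algebraic curve. Section 6 studies the zeros and poles on this curve, and section 7 completes the proofs.

## 2. Reduction to the Principal Frame

The material in this section is classical, and we include it to fix notation. Let
$$P=\Big\{y\in\mathbb R^3:\sum m_jy_j=0\Big\},\qquad \langle y,\tilde y\rangle=\sum m_jy_j\tilde y_j,$$
and identify $P$ isometrically with $\mathbb R^2$. A configuration defines a linear map $X:P\to\mathbb R^3$ by $Xy=\sum m_jy_jq_j$. For any orthonormal basis $f_1,f_2$ of $P$, the kinetic energy is $\frac12\sum_a|\dot Xf_a|^2$, and $C=\sum_a Xf_a\times\dot Xf_a$.

Let $b_j\in P$ have $k$th coordinate $1/m_k$, $l$th coordinate $-1/m_l$ and $j$th coordinate $0$. Then $Xb_j=q_k-q_l$, and (1.1) becomes
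$$\ddot Xy=-\sum_j \frac{g_j}{r_j^3}\langle b_j,y\rangle Xb_j. \tag{2.1}$$
We have
$$b_1+b_2+b_3=0,\qquad |b_j|^2=\frac1{m_k}+\frac1{m_l},\qquad \langle b_j,b_k\rangle=-\frac1{m_l}.$$
Write $b_j=|b_j|(\cos\theta_j,\sin\theta_j)$ and $\mu_j=g_j/|b_j|$. No two of the $b_j$ are parallel or orthogonal, so
$$\theta_1,\theta_2,\theta_3\ \text{ are distinct modulo }\ \pi/2. \tag{2.2}$$

Solutions of (1.1) are real analytic. Suppose the bodies are not collinear. After shrinking the time interval, we can choose an analytic singular value decomposition
$$Xf_1=\sigma_1e_1,\qquad Xf_2=\sigma_2e_2,\qquad f_1=(\cos\theta,\sin\theta),\qquad f_2=(-\sin\theta,\cos\theta).$$
Here $\sigma_1,\sigma_2>0$, and $e_1,e_2,e_3=e_1\times e_2$ is an orthonormal frame. Let $\omega=\sum\omega_ae_a$ be its angular velocity, so that $\dot e_a=\omega\times e_a$. Then
$$\begin{aligned}\dot Xf_1&=\dot\sigma_1e_1+(\sigma_1\omega_3-\sigma_2\dot\theta)e_2-\sigma_1\omega_2e_3,\\ \dot Xf_2&=(\sigma_1\dot\theta-\sigma_2\omega_3)e_1+\dot\sigma_2e_2+\sigma_2\omega_1e_3.\end{aligned}\tag{2.3}$$
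The components $C_a=C\cdot e_a$ are therefore
$$C_1=\sigma_2^2\omega_1,\qquad C_2=\sigma_1^2\omega_2,\qquad C_3=(\sigma_1^2+\sigma_2^2)\omega_3-2\sigma_1\sigma_2\dot\theta. \tag{2.4}$$
Since $C$ is constant,
$$\dot C_1=C_2\omega_3-C_3\omega_2,\qquad \dot C_3=C_1C_2(\sigma_1^{-2}-\sigma_2^{-2}). \tag{2.5}$$

Put $\sigma=\sigma_1$, $\rho=\sigma_2/\sigma_1$ and $R=\rho^2$. Define
$$\phi_j=\theta-\theta_j,\qquad c_j=\cos\phi_j,\qquad s_j=\sin\phi_j,\qquad d_j=\sqrt{c_j^2+Rs_j^2},\qquad x_j=\frac{\mu_j}{d_j^3},$$
and
$$\alpha=\sum x_jc_j^2,\qquad \beta=\sum x_js_jc_j,\qquad \gamma=\sum x_js_j^2.$$
Then $Xb_j=|b_j|\sigma(c_je_1-\rho s_je_2)$ and $r_j=|b_j|\sigma d_j$. Equation (2.1) reads
$$\sigma^2\ddot Xf_1=-\alpha e_1+\rho\beta e_2,\qquad \sigma^2\ddot Xf_2=\beta e_1-\rho\gamma e_2. \tag{2.6}$$

## 3. Inclination Condition

We now impose constant inclination. Note that $|C_3|=|C|\cos\iota$.

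**Proposition 3.1.** *Suppose that $\iota$ is constant and non-zero. The frame can be chosen so that $C=Ke_2+Ge_3$ for constants $K\neq0$ and $G$. In this frame,*
$$\dot\theta=\frac{G\rho}{2\sigma^2},\qquad \beta=-\frac32G\sigma\dot\rho, \tag{3.1}$$
$$\ddot\sigma=\frac{|C|^2-\frac34G^2\rho^2}{\sigma^3}-\frac{\alpha}{\sigma^2},\qquad \ddot\sigma_2=\frac{G^2\rho^3}{4\sigma^3}-\frac{\rho\gamma}{\sigma^2}, \tag{3.2}$$
*and the energy $h$ satisfies*
$$2h=\dot\sigma^2+\dot\sigma_2^2+\frac{|C|^2-\frac34G^2\rho^2+\frac14G^2\rho^4}{\sigma^2}-\frac2\sigma\sum\frac{\mu_j}{d_j}. \tag{3.3}$$

*Proof.* The component $C_3=G$ is constant. By (2.5) and analyticity, one of $C_1$, $C_2$, $\sigma_1-\sigma_2$ vanishes identically. In the second case, rotate both frames by $\pi/2$. In the third case, any orthonormal frame of the plane of the bodies is allowed, and we take $e_2$ along the projection of $C$. Thus we may assume $C_1=0$. Then $C_2=K$ is constant, and it is non-zero because $\iota\neq0$.

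Equations (2.4) and (2.5) now give
$$\omega_1=0,\qquad \omega_2=K/\sigma^2,\qquad \omega_3=G/\sigma^2,\qquad \dot\theta=G\rho/(2\sigma^2).$$
By (2.3), the vectors $p_a=\dot Xf_a$ are
$$p_1=\dot\sigma e_1+\frac{G(2-\rho^2)}{2\sigma}e_2-\frac K\sigma e_3,\qquad p_2=-\frac{G\rho}{2\sigma}e_1+\dot\sigma_2e_2.$$
This proves (3.3). Since $\ddot Xf_1=\dot p_1-\dot\theta p_2$ and $\ddot Xf_2=\dot p_2+\dot\theta p_1$, we find
$$\ddot Xf_1\cdot e_1=\ddot\sigma-\frac{|C|^2-\frac34G^2\rho^2}{\sigma^3},\qquad \ddot Xf_1\cdot e_2=-\frac{3G\rho\dot\rho}{2\sigma},\qquad \ddot Xf_2\cdot e_2=\ddot\sigma_2-\frac{G^2\rho^3}{4\sigma^3}.$$
Comparison with (2.6) gives the remaining equations. ∎

We call a solution *oblique* if its inclination is constant and lies in $(0,\pi/2)$. In that case $G\ne0$, so $\theta$ can serve as the independent variable. A prime will denote $d/d\theta$. Set
$$u=\frac{G^2}{4\sigma},\qquad \kappa=\frac{4|C|^2}{G^2}=\frac4{\cos^2\iota}>4,\qquad L=\tfrac12R''-4R+\kappa.$$

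**Lemma 3.2.** *For an oblique solution, the positive analytic functions $R(\theta)$ and $u(\theta)$ satisfy*
$$\beta=-\tfrac32uR', \tag{3.4}$$
$$\alpha-\gamma=uL, \tag{3.5}$$
$$\alpha=Ru''+\tfrac12R'u'+(\kappa-3R)u, \tag{3.6}$$
*and, with $H$ the constant $G^2h/2$,*
$$H=Ru'^2+\big(Ru'-\tfrac12R'u\big)^2+(R^2-3R+\kappa)u^2-2u\sum\frac{\mu_j}{d_j}. \tag{3.7}$$

*Proof.* The formula for $\dot\theta$ gives
$$\dot\sigma=-\frac2G\rho u',\qquad \dot\sigma_2=\frac2G\big(\tfrac12R'u-Ru'\big),$$
and then
$$\sigma^2\ddot\sigma=-Ru''-\tfrac12R'u',\qquad \frac{\sigma^2\ddot\sigma_2}{\rho}=\tfrac12R''u-\tfrac12R'u'-Ru''.$$
Substituting in (3.1)–(3.3) yields (3.4), (3.6), (3.7) and
$$\gamma=Ru''+\tfrac12R'u'-\tfrac12R''u+Ru.$$
Subtracting this from (3.6) gives (3.5). ∎

The next identity eliminates $x_1$. By symmetry, there is one for each side of the triangle.

**Lemma 3.3.** *Write $c=c_1$, $s=s_1$, $D=d_1^2$, and let*
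$$W=\frac{c^3}{s}D'-\frac{\kappa-4}{2}c^4.$$
*For an oblique solution,*
$$uW'=c^2\sum_{j=2,3}x_j\sin2(\theta_j-\theta_1). \tag{3.8}$$

*Proof.* Expanding $D'$ gives $W=c^3sR'+c^4(2R-\kappa/2)$. Hence
$$W'=2c^3sL+3c^2(c^2-s^2)R'.$$
By (3.4) and (3.5),
$$uW'=c^2\big((\alpha-\gamma)\sin2\phi_1-2\beta\cos2\phi_1\big).$$
Now use $\alpha-\gamma=\sum x_j\cos2\phi_j$ and $2\beta=\sum x_j\sin2\phi_j$. ∎

## 4. Comparison to Known Solutions

When $G=0$, Proposition 3.1 leads to the isosceles solutions. This case is elementary and we claim no novelty for it; compare [W, C].

**Proposition 4.1.** *A Newtonian solution with constant inclination $\pi/2$ is a spatial isosceles solution.*

*Proof.* Here $C=Ke_2$. By (3.1), $\theta$ is constant and $\beta=0$.

Suppose first that $\rho$ is constant. Then $\alpha$ and $\gamma$ are constant, and (3.2) gives $|C|^2=(\alpha-\gamma)\sigma$. So $\sigma$ and $\sigma_2$ are constant, which forces $\gamma=0$. This is impossible, since every $\mu_j$ is positive and at most one $s_j$ vanishes.

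It follows that
$$\sum\mu_js_jc_j(c_j^2+Rs_j^2)^{-3/2}=0$$
for all $R$ in an interval. By (2.2), at most one product $s_jc_j$ vanishes. Each of the other terms is a non-zero multiple of $(R+\cot^2\phi_j)^{-3/2}$. Such functions are linearly independent for distinct values of $\cot^2\phi_j$, and at most two of these values can agree. After relabelling, we must therefore have $\cot\phi_1=-\cot\phi_2$ and $s_3c_3=0$.

Thus $b_3$ is parallel to $f_1$ or to $f_2$, and it bisects an angle between the lines $\mathbb Rb_1$ and $\mathbb Rb_2$. Since $b_3=-b_1-b_2$, we get $|b_1|=|b_2|$, that is, $m_1=m_2$.

The position $q_3$ is the image under $X$ of a vector orthogonal to $b_3$, and $q_1+q_2$ is a multiple of $q_3$. If $b_3\parallel f_1$, then $q_1-q_2\perp C$ and $q_3\parallel C$, which is the half-turn symmetry. If $b_3\parallel f_2$, then $q_1-q_2\parallel C$ and $q_3\perp C$, which is the reflection symmetry. By analyticity, the symmetry holds on the whole solution. ∎

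**Example 4.2.** Under Hooke's law, with suitably normalized spring constants proportional to $m_km_l$, the equation of motion is $\ddot X=-X$. For $\lambda>0$, take the solution with columns
$$X_1=(\cos t,\ \sin t,\ \lambda\cos t),\qquad X_2=(-\sin t,\ \cos t,\ \lambda\sin t).$$
Then $C=(0,0,2)$ and $X_1\times X_2=(-\lambda\cos2t,-\lambda\sin2t,1)$. The inclination is constant, with $\tan\iota=\lambda$.

## 5. Valuations and Algebraicity

In this section and the next, we suppose that an oblique solution exists, for some non-zero real $g_1,g_2,g_3$. We regard $R$, $u$ and the $d_j$ as elements of the field of meromorphic functions on a $\theta$-interval. Let $F_0=\mathbb C(e^{i\theta})$. Our aim here is to show that $R$ is non-constant and algebraic over $F_0$.

Given an additive valuation $v$, we call $f$ *integral* if $v(f)\ge0$ and a *unit* if $v(f)=0$. We write $f=O(g)$ for $v(f)\ge v(g)$, and $f=o(g)$ for $v(f)>v(g)$.

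**Lemma 5.1.** *Suppose that $d_1^2$ and $d_2^2$ both vanish at $(\theta,R)=(\theta_0,R_0)\in\mathbb C^2$. Then at this point $\phi_1\equiv-\phi_2\pmod\pi$ and $d_3^2\ne0$. Moreover, $R_0$ is a negative real number different from $-1$.*

*Proof.* We have $s_1s_2\ne0$ and $\cot^2\phi_1=\cot^2\phi_2=-R_0$. Since $\phi_1\not\equiv\phi_2$, it follows that $\phi_1\equiv-\phi_2\pmod\pi$. Hence $2\phi_1\equiv\theta_2-\theta_1\pmod\pi$. By (2.2), $\cot\phi_1$ is real and different from $0$ and $\pm1$. If $d_3^2$ also vanished, we would have $\phi_3\equiv-\phi_1\equiv\phi_2\pmod\pi$, contrary to (2.2). ∎

**Lemma 5.2.** *The function $R$ is not constant.*

*Proof.* Suppose $R=R_0>0$ is constant. Then $\beta=0$ by (3.4).

If $R_0=1$, then $x_j=\mu_j$, and the identity $\beta=0$ gives $\sum\mu_je^{-2i\theta_j}=0$. Hence $\alpha-\gamma=0$. This contradicts (3.5), whose right side is $(\kappa-4)u$.

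If $R_0\ne1$, there is a $\theta_0\in\mathbb C$ at which $\cot^2\phi_1=-R_0$. At this point $s_1c_1\ne0$, and $d_2d_3\neq0$ by Lemma 5.1. The analytic continuation of $\beta$ is therefore unbounded near $\theta_0$, a contradiction. ∎

The following lemma rules out the simplest kind of complex collision. We will use it twice.

**Lemma 5.3.** *Let $v$ be a valuation, trivial on $\mathbb C$, of a differential field containing $e^{i\theta},R,u,d_1,d_2,d_3$. Suppose that all $s_j,c_j$ are integral, and that $v(f')=v(f)-1$ whenever $v(f)<0$. If $s_1,c_1,R,d_2,d_3$ are units, then $v(d_1)\le0$.*

*Proof.* Suppose $v(d_1)>0$. Then $v(\beta)=v(x_1)<0$, while $\alpha$ and $\alpha-\gamma$ are $O(x_1)$. Equations (3.4) and (3.5) give $v(L)\ge v(R')$. If $v(R')$ were negative, we would have $v(L)=v(R'')=v(R')-1$. So $R'$ is integral.

By (3.4), $v(u)\le v(x_1)<0$. The term $Ru''$ then has valuation $v(u)-2$, which is strictly smaller than that of every other term in (3.6), including $\alpha$. This is impossible. ∎

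**Proposition 5.4.** *The functions $R,u,d_1,d_2,d_3$ are algebraic over $F_0$.*

*Proof.* Let $F_1=F_0(R,d_1,d_2,d_3)$, $p=R'$ and $F=F_1(p)$. Lemma 5.2 and (3.4) show that $p$ and $\beta$ are non-zero. From (3.4) and (3.5),
$$u=-\frac{2\beta}{3p},\qquad p'=8R-2\kappa-3p\,\frac{\alpha-\gamma}{\beta}. \tag{5.1}$$
Thus $F$ contains $u$ and is closed under differentiation.

We first show that $p$ is algebraic over $F_1$. Otherwise we may regard the elements of $F$ as rational functions of $p$. Since $\beta'\in F_1+F_1p$ and $8R-2\kappa\ne0$, the formulas (5.1) show that at $p=0$ the function $u$ has a simple pole and $u'$ has a double pole. As $R(1+R)\neq0$, the right side of (3.7) has a pole of order four. But it is a constant.

Now suppose that $R$ is transcendental over $F_0$. Then $F$ is a finite extension of $F_0(R)$. Choose a valuation $v$ of $F$, trivial on $F_0$, lying over the place $R=-\cot^2\phi_1$. We have $v(d_1)>0$, while $R,d_2,d_3$ and all $s_j,c_j$ are units.

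Let $\varpi\in F$ be a uniformizer. The completion of $F$ is a Laurent series field in $\varpi$ over a finite extension of $F_0$. On $F$ the derivative is given by
$$\Big(\sum a_n\varpi^n\Big)'=\sum a_n'\varpi^n+\frac{\varpi'}{\varpi}\sum na_n\varpi^n.$$
Indeed, both sides define derivations that agree on $F_0(\varpi)$, and $F$ is finite and separable over that field.

If $v(\varpi'/\varpi)<0$, rescale $v$ so that this value is $-1$. Then $v(f')=v(f)-1$ whenever $v(f)<0$, and Lemma 5.3 is contradicted.

If $v(\varpi'/\varpi)\ge0$, then $v(f')\ge v(f)$ for every $f$. In the notation of Lemma 3.3,
$$W'=(c^3D'/s)'+2(\kappa-4)sc^3$$
is a unit, because $v(D)>0$ and $\kappa\ne4$. By (3.8), $u$ is integral. So is $R'$, and hence so is $\beta$ by (3.4). This contradicts $v(\beta)=v(x_1)<0$.

Therefore $R$ is algebraic over $F_0$, and so is all of $F$. ∎

## 6. Zeros and Poles of the Distances

By Proposition 5.4, $F$ is the function field of a compact connected Riemann surface $Y$. Call a point of $Y$ *finite* if $E=e^{2i\theta}$ has neither a zero nor a pole there, and *infinite* otherwise.

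At a finite point, $\theta$ takes a complex value $\theta_0$. Elements of $F$ expand as Puiseux series in $\tau=\theta-\theta_0$, and we normalize the valuation by $v(\tau)=1$. At a pole of $E$, they expand as Puiseux series in $E^{-1}$, and we take $v(E)=-1$. In both cases the series can be differentiated term by term.

**Lemma 6.1.** *At an infinite point, $R$ has no pole and no $d_j$ has a zero.*

*Proof.* We treat a pole of $E$. For a zero, replace $i$ by $-i$ throughout. By (3.4) and (3.5),
$$A_\pm:=\sum x_je^{\pm2i\phi_j}=u(L\mp3iR').$$
We will use the identity $d_j^2=1+(R-1)s_j^2$, in which $v(s_j^2)=-1$.

Suppose the lemma fails. If some $d_j$ vanishes, then $R$ takes the value $1\ne\kappa/4$. So in either case the leading term of $Q=R-\kappa/4$ is a non-zero multiple of $E^n$ with $n\geq0$. Since $L=\frac12Q''-4Q$,
$$A_\pm=\big(-2(n\mp1)(n\mp2)+o(1)\big)uQ.$$
As $(n+1)(n+2)\ne0$, this implies
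$$v(A_+)\ge v(A_-). \tag{6.1}$$

Suppose that $d_1$ vanishes. Then $(R-1)s_1^2$ takes the value $-1$. For $j=2,3$, it follows that $d_j^2$ takes the value $1-e^{2i(\theta_1-\theta_j)}\ne0$. Hence $v(A_\pm)=v(x_1)\mp1$, contrary to (6.1).

Suppose instead that $R$ has a pole. Then
$$d_j=\eta_j\sqrt{R-1}\,s_j\big(1+o(E^{-1})\big)$$
for some signs $\eta_j$. All the $x_j$ have the same valuation $\xi$, and $v(A_-)\ge\xi+1$. Put $M_n=\sum\eta_j\mu_je^{in\theta_j}$. From $2is_j=e^{i\phi_j}(1-e^{-2i\phi_j})$ we obtain
$$A_+=(2i)^3(R-1)^{-3/2}e^{-i\theta}\big(M_1+3M_3E^{-1}+o(E^{-1})\big).$$
The factor before the parenthesis has valuation $\xi-1$. So (6.1) forces $M_1=M_3=0$. The $\mu_j$ and $\theta_j$ are real, and therefore $M_{-1}=\overline{M_1}=0$ as well. These three equations form a Vandermonde system in the distinct numbers $e^{2i\theta_j}$. They imply $\mu_j=0$ for all $j$, a contradiction. ∎

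**Lemma 6.2.** *If $R$ has a pole at a finite point, then no $d_j$ has a zero there, and $H=0$.*

*Proof.* Suppose that $\delta=v(d_1^2)$ is positive. Then $(R-1)s_1^2$ takes the value $-1$. Hence $s_1=\pm\sin\tau$ and $R=-\tau^{-2}(1+o(1))$. Since $s_2,s_3$ are units, $v(x_2)=v(x_3)=3$. It follows that
$$\alpha=x_1(1+o(1)),\qquad \beta=\tau x_1(1+o(1)).$$
By (3.4), $u=-\frac13\tau^4x_1(1+o(1))$. Its valuation is $a=4-\frac32\delta$. Comparing the coefficients of $u\tau^{-4}$ in (3.6) gives $-3=-a(a-1)+a$. Thus
$$(a,\delta)=(3,\tfrac23)\qquad\text{or}\qquad(a,\delta)=(-1,\tfrac{10}3).$$

In both cases $(c^3D'/s)'$ has valuation $\delta-3<1$, while $(c^4)'$ has valuation $1$. Therefore $v(uW')=a+\delta-3=\pm\frac23$. But the right side of (3.8) has valuation at least $3$. This proves the first assertion.

All the $x_j$ and $1/d_j$ are now integral. Since $v(R)<0$, we have $v(L)=v(R)-2$, and (3.5) gives $v(u)\ge2-v(R)$. Every term on the right side of (3.7) then has positive valuation, so the constant $H$ is zero. ∎

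**Lemma 6.3.** *Suppose $H=0$. At a finite point where $R$ has no pole, no $d_j$ has a zero.*

*Proof.* Let $R_0$ be the value of $R$, and put $a=v(u)$. Suppose that $d_1$ vanishes. Then $s_1$ is a unit. There are three cases.

*Case 1: $R_0=0$.* Here $v(c_1)=1$ and $s_1c_1=-\tau+O(\tau^3)$, while $d_2,d_3$ are units. Put $\delta=v(d_1^2)$. We have $\alpha-\gamma=-x_1(1+o(1))$, so (3.5) gives
$$a+v(L)=-\tfrac32\delta. \tag{6.2}$$

Suppose $\delta<2$. Then $v(R)=\delta$, $v(L)\ge\delta-2$ and $v(W')=\delta+1$. The right side of (3.8) is $O(\tau^2)$, so $a\ge1-\delta$. Equation (6.2) now implies $\delta\le\frac23$. Consequently $v(L)=\delta-2$ and $a=2-\frac52\delta>0$.

The first term on the right side of (3.7) has valuation exactly $2-4\delta$. The other three have valuations at least $2-3\delta$, $4-5\delta$ and $2-3\delta$. So the first term cannot cancel, contrary to $H=0$.

Suppose $\delta\ge2$. Then $R=r\tau^2+o(\tau^2)$ for some $r\in\mathbb C$, and $v(x_1)\le-3$. Hence $\beta/(\alpha-\gamma)=\tau(1+o(1))$. By (3.4) and (3.5),
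$$-\tfrac32R'=\tau L(1+o(1)).$$
This gives $-3r=r+\kappa$, that is, $r=-\kappa/4$. In particular $L$ is a unit, and $d_1^2=(1+r)\tau^2+o(\tau^2)$ with $1+r\ne0$. So $\delta=2$ and $a=-3$. The right side of (3.7) is
$$(9r+\kappa+o(1))u^2=\big(-\tfrac54\kappa+o(1)\big)u^2,$$
which is again non-zero.

*Case 2: $R_0\ne0$, and $d_2,d_3$ are units.* Then $c_1$ is a unit too, and Lemma 5.3 gives a contradiction.

*Case 3: two of the $d_j$ vanish, say $d_1$ and $d_2$.* By Lemma 5.1, $d_3$ is a unit and $R_0(1+R_0)\ne0$. Let $\delta$ be the larger of $v(d_1^2)$ and $v(d_2^2)$.

Up to integral terms, the vector $(\alpha-\gamma,2\beta)$ is obtained from $(x_1,x_2)$ by a matrix with integral entries and determinant $\sin2(\theta_1-\theta_2)$. This determinant is a non-zero constant by (2.2). Hence (3.4) and (3.5) give
$$a+\min\big(v(R'),v(L)\big)=-\tfrac32\delta. \tag{6.3}$$
Since $R$ is integral, $v(R')>-1$ and $v(L)>-2$. Thus $a<2-\frac32\delta$.

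Suppose $a\ne0$. Then $v(u'/u)=-1$. The first three terms on the right side of (3.7) add up to $(R_0(1+R_0)+o(1))u'^2$, which has valuation $2a-2$. The last term has valuation at least $a-\frac12\delta>2a-2$. This contradicts $H=0$.

So $a=0$. Put $y=R-R_0$. Since $\phi_1\equiv-\phi_2\pmod\pi$ at the point, there is a constant $w\ne0$ with
$$\frac{d_1^2}{s_1^2}=y+w\tau+O(\tau^2),\qquad \frac{d_2^2}{s_2^2}=y-w\tau+O(\tau^2).$$
If $v(y)\ge1$, then $\delta\geq1$, $v(R')\ge0$ and $v(L)>-1$, contrary to (6.3). Hence $0<v(y)<1$. It follows that $\delta=v(y)$ and $v(L)=\delta-2$, and (6.3) gives $\delta=\frac45$.

Expanding the definition of $\beta$, we find non-zero constants $B_1,B_2$ such that
$$\beta=y^{-3/2}\Big(B_1+B_2-\tfrac32w(B_1-B_2)\frac\tau y+o\Big(\frac\tau y\Big)\Big).$$
The numbers $B_1+B_2$ and $B_1-B_2$ cannot both vanish. Therefore $v(\beta)\le-\frac65+\frac15=-1$. On the other hand, (3.4) gives $v(\beta)=v(R')=-\frac15$. This contradiction finishes the proof. ∎

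## 7. Proof of the Main Results

We begin with Theorem 1.2. Suppose that an oblique solution exists. By Lemma 5.2 and Proposition 5.4, $R$ is a non-constant meromorphic function on the compact Riemann surface $Y$. It therefore has a pole. By Lemma 6.1 this pole is a finite point, and Lemma 6.2 gives $H=0$.

At most one $s_j$ vanishes at this pole, so some $d_j$ has a pole there as well. That $d_j$ is non-constant and must have a zero on $Y$. Lemma 6.1 excludes a zero at an infinite point. Lemma 6.2 excludes a zero at a finite point where $R$ has a pole. Lemma 6.3 excludes every other point. This contradiction proves Theorem 1.2.

For Theorem 1.1, the inclination must now be $0$ or $\pi/2$. In the first case the bodies lie in $C^\perp$ on an interval of time, and hence at all times by analyticity. The second case is Proposition 4.1.

Finally, we prove Corollary 1.3. Let $n=(q_1-q_3)\times(q_2-q_3)$, and consider all masses and states for which $n\ne0$ and $C\ne0$. Let $\mathcal R$ be the $\mathbb Q$-algebra of functions on this set generated by the masses, the coordinates of the positions and velocities, the $r_j^{-1}$, $|n|^{-2}$ and $|C|^{-2}$. This algebra is Noetherian and is preserved by the time derivative $\partial$ along the Newtonian flow. It contains
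$$f=\cos^2\iota=\frac{(n\cdot C)^2}{|n|^2|C|^2}.$$
For some $N$, the ideal generated by all $\partial^jf$ with $j\ge1$ is generated by $\partial f,\dots,\partial^Nf$. If these vanish at one instant, then so do all the derivatives of $f$. By analyticity the inclination is constant near that instant, and Theorem 1.1 applies. ∎
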